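\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\bigbreak}
\newenvironment{proofclaim}{\noindent{\bf Proof of the claim.}}{\hfill$\star$\medbreak}
\newcommand{\E}{\mathbb{E}}

\title{{\bf Linear-Cost Treasure Hunt Is Impossible,\\ Even with Randomization and Known Distance}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mobile agent starts at a node $s$ of an unknown graph and must reach a treasure hidden at distance $d$ from $s$. Let $e(d)$ count the edges having an extremity at distance less than $d$ from $s$. Bouchard, Dieudonn\'e, Labourel and Pelc showed that $\mathcal O(e(d)\log d)$ edge traversals suffice, and asked whether $\mathcal O(e(d))$ can be achieved.

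We prove that it cannot: treasure hunt requires $\Omega(e(d)(\log\log d)^c)$ edge traversals, for an absolute constant $c>0$. The bound holds for randomized algorithms, on graphs of maximum degree three, and even when the agent is told the exact distance to the treasure. In particular, no algorithm explores a ball of given radius with a constant competitive ratio.

\medskip
\noindent{\bf keywords:} treasure hunt, graph, mobile agent, lower bound
\end{abstract}

\section{Introduction}

\subsection{The background}

Breadth-first search finds a target at distance $d$ after examining only the ball of radius $d$, but it jumps freely between distant nodes. A robot has to walk. Depth-first search can be walked at linear cost, but it may stray far beyond the target. It is natural to ask whether a walking agent can have both advantages, that is, whether it can search at a cost proportional to the size of the ball containing the target.

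\subsection{The model and the problem}

We use the unrestricted model of \cite{BDLP}. The graph is simple, undirected and connected. Its nodes have distinct integer labels, and the edges at each node are distinguished by port numbers. The agent starts at the source $s$ without a map. In one \emph{move} it takes a port, and discovers the label and degree of the node reached, together with the port of entry. Memory and computation are free, and we allow random bits. The \emph{cost} is the number of moves made until the node holding the treasure is visited. The graph and the treasure are fixed before the random bits are drawn.

The \emph{ball} of radius $d$ consists of the edges having an extremity at distance less than $d$ from $s$, and $e(d)$ is its size. Cost $\Omega(e(d))$ is necessary in general. Bouchard, Dieudonn\'e, Labourel and Pelc \cite{BDLP} achieved cost $\mathcal O(e(d)\log d)$, deterministically and without knowing $d$. They left open whether the logarithmic factor can be removed.

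\subsection{Our results}

We answer this question in the negative. For every large $d$ and every randomized algorithm, there is a graph of maximum degree three, with a treasure at distance exactly $d$, on which the cost exceeds
\[
e(d)\,(\log\log d)^{1/320}
\]
with probability more than $1/2$ (Theorem~\ref{thm:main}). The algorithm may depend on $d$. We have not optimized the exponent.

When $d$ is known, truncated depth-first search finds the treasure in any tree at cost at most $2e(d)$. The obstruction we exhibit is therefore due to cycles: the agent does not know its own distance from the source.

The theorem also shows that visiting all nodes within a given distance $d$ admits no constant competitive ratio, since an agent with a map does it in $2e(d)$ moves. Moreover, the bound survives a small slack. If the cost is compared with $e(\lfloor(1+\alpha)d\rfloor)$, for small $\alpha>0$ and $d\ge1/\alpha$, the ratio is still at least $(\log\log(1/\alpha))^{1/320}$.

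\subsection{Related work}

Search problems are surveyed in \cite{AG}. Awerbuch, Betke, Rivest and Singh \cite{ABRS} found a treasure at a cost nearly linear in the size of a ball of radius $d+o(d)$, and conjectured that a cost nearly linear in $e(d)$ is impossible. Duncan, Kobourov and Kumar \cite{DKK} explore the ball of radius $d$ at cost $\mathcal O(e((1+\alpha)d)/\alpha)$, for $1/d\le\alpha\le1$. Our result shows that some dependence on $\alpha$ is unavoidable. Such depth-restricted exploration also underlies the search strategies of \cite{FKKLT}. The conjecture of \cite{ABRS} was refuted in \cite{BDLP}, which is the work closest to ours. The lower bound given there is linear in $e(d)$.

The value of knowing the distance or a map in trees is studied in \cite{BLP}. Devismes, Dieudonn\'e and Labourel \cite{DDL} bound from below the additive penalty of exploring a whole graph under a distance constraint, a task whose total cost is linear. Exploration of a whole graph is constant-competitive even with edge weights, when the agent sees the neighbors of visited nodes \cite{BCZ}. The price of walking also appears in explorable heap selection \cite{KSW,BDHK}, where the graph is a tree and the threshold is unknown.

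We use the distributional method of Yao \cite{Yao}. Lemma~\ref{lem:order} is a standard kind of entropy argument, and its use of links at all dyadic scales is in the spirit of the depth-robust graphs of \cite{EGS}.

\section{Preliminaries}

Let $K$ be a large integer, roughly the ratio that we want to force. Asymptotic notation refers to $K\to\infty$, and $\log$ is in base $2$. We set
\[
\begin{gathered}
\mu=\lceil10\ln K\rceil,\qquad P=K^{11},\qquad S=6K^{13},\qquad r=\lceil32\ln S\rceil,\qquad n=2^r,\\
p=\frac1{Kn},\qquad m=\frac\mu p,\qquad L=P(m+1),\qquad M=4L,\\
T_0=1,\qquad T_k=(2n)^L(T_{k-1}+3),\qquad T=T_S,\qquad D=2^{4T},\qquad B=D^2 .
\end{gathered}
\]
The integers in the first two lines are at most polynomial in $K$. Since $n=\mathcal O(K^{288.4})$, we have
\begin{equation}\label{eq:T}
\log T=\mathcal O(SLr)\le K^{314}.
\end{equation}
Also, $T\ge(2P+2)^S$. A quantity is \emph{negligible} if it is at most $T^{\mathcal O(1)}/B$.

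We use Chebyshev's inequality in the following form. If $X$ is the average of $N$ independent copies of a variable with mean $x>0$ and values in $[0,Tx]$, then
\begin{equation}\label{eq:cheb}
\Pr(|X-x|>\varepsilon x)\le T/(\varepsilon^2N).
\end{equation}

Until Section~\ref{sec:final} we work in an auxiliary model in which an edge may be \emph{veiled} at one extremity. It has the last port there. Until it has been traversed from its other extremity, it is not counted in the degree and cannot be taken. Each graph has a root, where the agent starts, and a set of non-root nodes called its \emph{core}. A \emph{strategy} is a deterministic algorithm in this model that always stops. Its \emph{score} is its number of moves plus $S$ times the number of core nodes it leaves unvisited.

Let $J=\{0,1\}\times\{0,\dots,n-1\}$. For $w'=(\sigma',j')$ and $w=(\sigma,j)$ with $\sigma'\ne\sigma$ and $j'<j$, put $\kappa(w',w)=1/(r2^\ell)$, where $\ell\in\{0,\dots,r-1\}$ is the highest binary position in which $j$ and $j'$ differ. For all other pairs put $\kappa(w',w)=0$. All row and column sums of $\kappa$ are at most $1$.

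\begin{lemma}\label{lem:order}
Let $(\phi_w)_{w\in J}$ be independent random variables with values in a totally ordered set of at most $S$ elements. Then
\[
\frac1{2n}\sum_{w',w}\kappa(w',w)\Pr(\phi_w\le\phi_{w'})\ge\frac18 .
\]
\end{lemma}

\begin{proof}
Choose $\ell$ uniformly, and then a uniform dyadic interval of length $2^{\ell+1}$ in $\{0,\dots,n-1\}$. Let $\pi_{\sigma,0}$ and $\pi_{\sigma,1}$ be the averages of the laws of $\phi_{(\sigma,j)}$ over its first and second half. Let $\Delta_\sigma$ be their total variation distance. Write $[\pi\le\pi']$ for the probability that a sample of $\pi$ is at most an independent sample of $\pi'$. The left-hand side equals
\[
\tfrac14\,\E\big([\pi_{0,1}\le\pi_{1,0}]+[\pi_{1,1}\le\pi_{0,0}]\big)\ \ge\ \tfrac14(1-\E\Delta_0-\E\Delta_1),
\]
because $[\pi_{0,0}\le\pi_{1,0}]+[\pi_{1,0}\le\pi_{0,0}]\ge1$.

Fix $\sigma$ and let $j$ be uniform. The mutual information between $j$ and $\phi_{(\sigma,j)}$ is at most $\ln S$. Expand it by the chain rule along the bits of $j$, highest first. Given the higher bits, bit $\ell$ contributes the average relative entropy of $\pi_{\sigma,0}$ and $\pi_{\sigma,1}$ with respect to their midpoint. This is at least $\Delta_\sigma^2/2$ by Pinsker's inequality \cite{CT}, which bounds relative entropy from below by twice the squared total variation distance. Hence $r\,\E\Delta_\sigma^2/2\le\ln S$, and $\E\Delta_\sigma\le1/4$.
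\end{proof}

\section{Intuition}

The hard graph contains many long paths, called \emph{stalks}. Near the bottom of each stalk hang large subgraphs, the \emph{boxes} $0,1,\dots,P$. The obvious route to a stalk makes $P$ detours of rapidly decreasing lengths, and each detour may be bypassed by a shortcut. The lengths are chosen so that box $q$ meets the ball exactly when the $q$ longest detours are bypassed.

Consider an agent that has just searched box $q-1$ and has not seen a shortcut for detour $q$. It can search box $q$ at once, and this work may be wasted. Or it can leave, and it may then have to walk down the stalk again. Large boxes make the first option too expensive. We want the second to cost much more than $K$ traversals of a typical stalk. There are three obstacles.

First, the agent could look for a shortcut from its lower end. We hide this end in a \emph{door}, an enormous tree of which only a tiny part lies in the ball.

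Second, the agent could find the upper ends of the shortcuts beforehand. We hide them in the boxes $q-1$ of other stalks, which have the same dilemma. The stalks are arranged in groups at different heights along the two long legs of a \emph{fork}, and the shortcut for a group starts in a higher group of the other leg. Searching the groups from top to bottom requires many changes of leg. With few changes, Lemma~\ref{lem:order} forces a constant fraction of the hiding places to be examined too late.

Third, shortcuts must be rare within a fork, since they make it cheap to change legs. Yet a stalk must receive one for detour after detour. We therefore nest $m$ levels of forks for each detour. A stalk then expects $\Theta(\mu)$ shortcuts, and the places examined too late account for $\Omega(\mu)$ of them. Being surprised by a late shortcut is thus $e^{\Omega(\mu)}$ times more likely than having none. The process ends at the first detour with no shortcut, so a stalk undergoes $e^{\Omega(\mu)}$ surprises on average.

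Finally, the boxes are much larger than the stalks, so this waste is small compared with the ball. We fill the boxes with hard instances already constructed. Each stage of this recursion then adds $K/S$ to the ratio.

\section{Construction}\label{sec:con}

For $0\le k\le S$ and $T_k\le t\le T$ we define a random rooted graph, the \emph{module of stage $k$ and top $t$}. It has finitely many outcomes. Writing $C$ for the size of its core, we will prove the following properties.
\begin{itemize}
\item[(M1)] Every core node is within distance $B^t-B^{t-T_k}$ of the root, and $e(B^t)\le4C$.
\item[(M2)] $1\le C\le(2P+2)^k\,\E C$, and $\E C\le B^{t+1}$.
\item[(M3)] Every strategy has expected score at least $(kK/S)\,\E C$.
\end{itemize}
Distances take veiled edges into account.

The module of stage $0$ is a path of length $B^t$ rooted at an end. Its core consists of the nodes at distances $1,\dots,B^t/2$, and the three properties are immediate. For $k\ge1$, assume them for stage $k-1$, write $T'=T_{k-1}$, and proceed in four steps.

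\paragraph{Step 1: the frame.}
We build a deterministic tree out of \emph{gadgets} of levels $0,\dots,L$. For $1\le q\le P$, \emph{round} $q$ consists of the levels $(q-1)(m+1)+1,\dots,q(m+1)$. The gadgets at the first level of a round are \emph{cells}, and those at its other $m$ levels are \emph{forks}.

Put $R_i=(2n)^i(T'+3)$. A gadget of level $i$ has an integer \emph{top} $u$ and a \emph{floor} $u-R_i$. We assign \emph{heights} $h(\cdot)$ to some nodes. The root of a gadget with top $u$ has height $B^u$. A \emph{descending path} is a path along which the height drops by one per edge until it reaches $0$.

\begin{itemize}
\item A gadget of level $0$ consists of $M$ descending paths from its root, the \emph{stalks}.

\item A cell of level $i$ and top $u$ has a \emph{hub} of height $B^{u-1}$, joined to the root by a path, the \emph{neck}, whose length is given below. The hub is the common root of $B$ gadgets of level $i-1$ and top $u-1$. It is also the root of the \emph{door}. This is a complete $D$-ary tree of depth $4T$ in which each edge between depths $j$ and $j+1$ is replaced by a path of length $2^jB^{u-1}$. Its nodes of depth $j$ have height $2^jB^{u-1}$. Thus it has $D^{4T}=B^{2T}$ leaves, of height $DB^{u-1}<B^u$.

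\item A fork of level $i$ and top $u$ has two descending paths from its root, the \emph{legs} $0$ and $1$. For $(\sigma,j)\in J$ let $u_j=u-1-jR_{i-1}$. The node of height $B^{u_j}$ on leg $\sigma$ is the common root of $B^{u-u_j}/(2n)$ gadgets of level $i-1$ and top $u_j$. They form the \emph{window} $(\sigma,j)$. The windows on one leg form a \emph{side}.
\end{itemize}

The \emph{frame} is the gadget of level $L$ and top $t$. Its floor is $t-T_k\ge0$. By induction, the stalks of a gadget with top $u$ have total length $MB^u$, and in a fork this length is shared equally among the windows. We write $|a|$ for the length of a stalk $a$, $|w|$ for the total stalk length of a window $w$, and $W=MB^t$ for that of the frame.

Since $nR_{i-1}\ge T'+2$, the floor of a gadget is smaller by at least $T'+1$ than the floors of the gadgets inside it. For a stalk $a$ and $0\le q\le P$, let $\beta_q(a)$ be the floor of the gadget of level $q(m+1)$ containing $a$, and let $\delta_q(a)=B^{\beta_q(a)+T'+1}$. Then
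\begin{equation}\label{eq:delta}
\delta_0(a)=|a|/B^2,\qquad \sum_{q'>q}\delta_{q'}(a)\le2B^{\beta_q(a)} .
\end{equation}
The value $\delta_q$ is the same for all stalks of a cell of round $q$. If this cell has top $u$, its neck has length $B^u-B^{u-1}+\delta_q$. The excess $\delta_q$ is the $q$th detour.

\paragraph{Step 2: the boxes.}
For each stalk $a$ and $0\le q\le P$, \emph{box $q$ of $a$} consists of independent modules of stage $k-1$ and top $\beta_q(a)+T'+1$. Their roots are identified with the node of height $\delta_q(a)$ on $a$. Their core nodes are the \emph{sites} of the box. We take the least number of modules for which the expected number of sites is at least $K^2|a|$.

By (M2) and \eqref{eq:delta}, one module contributes at most $|a|/B$ sites in expectation. So a box has at least $B$ modules, and at most $2K^2|a|$ sites in expectation. By (M1), each site is within distance
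\begin{equation}\label{eq:site}
\delta_q(a)-B^{\beta_q(a)+1}
\end{equation}
of the root of its box. A gadget or a window is regarded as containing the boxes of its stalks.

\paragraph{Step 3: the shortcuts.}
In each door choose a \emph{secret leaf}, uniformly and independently. We process the fork levels in increasing order, placing random \emph{marks} on sites and declaring some cells \emph{served}. Marks are invisible to the agent.

Consider a fork level $i$ of round $q$. A stalk is \emph{eligible at level $i$} if its cells of rounds $1,\dots,q-1$ are all served, and no valid mark of a lower level of round $q$ is aimed at a window containing it. Eligibility depends only on the numbers of marks of lower levels inside the gadget of level $i-1$ containing the stalk. Let $x_i$ be the expected fraction of the stalk length of such a gadget that is eligible. All gadgets of one level have the same shape and proportions, so under the following rules $x_i$ is the same for all of them. Put $\bar x_i=\max\{x_i,1/T\}$. In each fork of level $i$ do the following.

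\begin{enumerate}
\item For all windows $w',w$ and each stalk $b$ in $w'$, create an independent Poisson number of marks of level $i$ \emph{aimed at} $w$, with mean
\[
\frac p{\bar x_i}\,\kappa(w',w)\,\frac{|b|}{|w'|}.
\]
Independently, place each mark on a uniform site of box $q-1$ of $b$, and give it a uniform tag in $[0,1]$. The mark is \emph{valid} if $b$ is eligible at level $i$.

\item For each window $w$ at which a valid mark is aimed, take the one with the smallest tag. Let $z$ be its site, $b$ its stalk, and $y$ the distance from $z$ to the root of its box, measured in the box. Create a new descending path from $z$, the \emph{rail} of $w$, starting at height
\[
h(z)=\delta_{q-1}(b)-y-\delta_q(b).
\]

\item This rail \emph{serves} every cell of round $q$ in $w$ that is not yet served and contains no valid mark of round $q$ created so far. The secret leaf of each such cell is joined to the rail node whose height is greater by one. The new edge is veiled at the leaf.
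\end{enumerate}

The required rail nodes exist. Indeed, let $w$ have index $j$ and let $b$ be in a window of index $j'<j$. Then $\beta_{q-1}(b)\ge u_{j'}-R_{i-1}\ge u_j$, so \eqref{eq:delta} and \eqref{eq:site} give $h(z)\ge B^{u_j}$.

Note that a cell containing a valid mark of its own round is never served: it was unserved when the mark was created, and it is excluded afterwards. Note also that, given the boxes and the secret leaves, the rails of a round are determined by the valid marks of that round.

Box $q$ of $a$ is \emph{live} if the cells of rounds $1,\dots,q$ containing $a$ are all served, and \emph{dead} otherwise. Box $0$ is always live. Liveness depends only on the numbers of marks, so it is independent of the contents of the boxes. The core of the new module consists of the sites of the live boxes and, on each stalk $a$, the $|a|/2$ nodes following its first node.

\paragraph{Step 4: labels and ports.}
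The label of a node encodes its address in the construction. A new node of a rail is addressed by the window of the rail and its height. Ports follow the order in which the edges were created, with ties broken by labels. Thus a rail changes nothing that the agent can observe until its first node is visited.

\section{Correctness and complexity analysis}

We prove (M1)--(M3) for stage $k$, assuming them for stage $k-1$.

\begin{lemma}\label{lem:dist}
A node $v$ of a stalk $a$ is at distance $B^t-h(v)+\sum_q\delta_q(a)$ from the root, where the sum is over the rounds in which the cell containing $a$ is not served. If $v$ is a hub, or a branching node between a served hub and its secret leaf, its distance is at least $B^t-h(v)$.
\end{lemma}

\begin{proof}
First delete the necks of the served cells. We show by induction on $q$ that a gadget of level $q(m+1)$, with its rails of rounds at most $q$, is connected, has all its cycles inside boxes, and satisfies the statement relative to its own root and to rounds $1,\dots,q$. This is clear for $q=0$.

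Let the gadget have top $u$. The hub $v$ of an unserved cell of round $q$ is reached along legs and a neck, at distance $B^u-h(v)+\delta_q$. A rail of round $q$ starts in such a cell, in a box of a stalk whose earlier cells are all served. By induction its first node $z$ is at distance $B^u-h(z)$. Each served cell hangs from exactly one rail by exactly one edge. Along the rail and then down the door, distance grows exactly as height falls, so its hub $v$ is at distance $B^u-h(v)$. This completes the induction.

The distances of the two ends of a deleted neck differ by the difference of their heights, which is less than the length of the neck. Restoring the necks therefore changes no distance.
\end{proof}

\begin{lemma}
Properties {\rm(M1)} and {\rm(M2)} hold. Moreover, $\E C\le SW$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dist}, \eqref{eq:delta} and \eqref{eq:site}, a site of a live box $q$ is at distance at most $B^t-B^{\beta_q+1}+2B^{\beta_q}$. A core node of a stalk $a$ is at distance at most $B^t-|a|/2+2B^{\beta_0}$. All floors are at least $t-T_k$, so both bounds are at most $B^t-B^{t-T_k}$.

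We now count the edges of the ball of radius $B^t$. The root of a dead box $q$ suffers a detour of at least $\delta_q$, so it is at distance at least $B^t$ and the box contributes nothing. The root of a live box $q$ is at distance at least $B^t-\delta_q$. By (M1), this box contributes at most four edges per site.

In the door of a cell with top $u$, Lemma~\ref{lem:dist} shows that the ball meets only the subdivided edges leaving the hub or the branching nodes between a served hub and its secret leaf. Their total length is at most $D\sum_{j<4T}2^jB^{u-1}\le B^u$. The neck and the veiled edge add at most $3B^u$. A fork with top $u$ has two legs of length $B^u$, and at most $2n$ rails of length at most $B^{u-1}$. So each level $i\ge1$ contributes at most $4W/M=W/L$ edges. Including the stalks, we get at most $2W$ edges outside the boxes. The stalks have $W/2$ core nodes, and (M1) follows.

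Finally, $W/2+K^2W\le\E C\le W/2+2(P+1)K^2W\le SW\le B^{t+1}$. By (M2) for stage $k-1$, we always have $C\le W/2+(2P+2)^kK^2W$. This gives (M2).
\end{proof}

\begin{lemma}\label{lem:score}
Property {\rm(M3)} holds.
\end{lemma}

\begin{proof}
Suppose that some strategy has expected score less than $(kK/S)\,\E C$. Let $Z$ be the number of its moves outside the live boxes. We will show that $\E Z\le2KW$, and then that the moves on the stalks alone exceed this bound.

For the analysis only, draw a stalk $a$ with probability $|a|/W$, and a uniform site $z_q$ in each of its boxes. Let $\Gamma_i$ be the gadget of level $i$ containing $a$. Let $\tau(v)$ be the time of the first visit to $v$, or $\infty$ if there is none, and put $\tau_q=\tau(z_q)$.

Call $a$ \emph{clean} if, for every fork level $i$, the gadget $\Gamma_{i-1}$ contains no mark of level $i$. Then no $\Gamma_i$ contains a mark of level above $i$, and in particular the boxes of $a$ contain no marks. (Marks always refer to the current stage.) Call $a$ \emph{good} if it is clean and each of its boxes has at least $K^2|a|/2$ sites.

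\begin{claim}\label{cl:good}
For each fixed value of $a$, the probability that $a$ is not good is negligible.
\end{claim}

\begin{proofclaim}
The gadget $\Gamma_{i-1}$ holds a fraction at most $2n/B$ of the stalk length of its window. Its expected number of marks of level $i$ is thus at most $2npT/B$. Each box has at least $B$ independent modules, so \eqref{eq:cheb} applies to its number of sites. A union bound concludes.
\end{proofclaim}

\begin{claim}\label{cl:budget}
We have $\E Z\le2KW$, and
\[
\sum_{q}\Pr(a\text{ good, box $q$ dead, }\tau_q<\infty)\le\frac4K,\qquad
\sum_{q}\Pr(a\text{ good, box $q$ live, }\tau_q=\infty)\le\frac2K .
\]
\end{claim}

\begin{proofclaim}
Consider a module in a box that is live and has no mark. It meets the rest of the graph only at its root. Conditioned on all the randomness outside it, it keeps its original distribution, and the moves made inside it form a strategy for it. Hence (M3) for stage $k-1$ applies to it.

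By Claim~\ref{cl:good}, the boxes with a mark have at most $W/2$ sites in expectation. The stalks have $W/2$ core nodes. So the expected score is at least $\E Z+\frac{(k-1)K}S(\E C-W)$, and
\[
\E Z\le\tfrac KS\,\E C+KW\le2KW .
\]

Each visited site of a dead box accounts for a move counted in $Z$. The expected number of unvisited sites of live boxes is at most $K\,\E C/S\le KW$. Finally, a given site in a box of a good stalk is among $z_0,\dots,z_P$ with probability at most $2/(K^2W)$. The two inequalities follow.
\end{proofclaim}

For a window $w$ of a fork of level $i$ in round $q$, define a measure $\nu_w$ as follows. Each stalk $b$ of $w$ that is eligible at level $i$ receives mass $|b|/|w|$, spread uniformly over the sites of its box $q-1$. The total mass $X_w$ has mean $x_i$. Let $w_i$ be the window of $\Gamma_i$ containing $a$. Given the boxes and the marks of lower levels, the valid marks aimed at $w_i$ form a Poisson process with intensity
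\[
\lambda_i=\frac p{\bar x_i}\sum_{w'}\kappa(w',w_i)\,\nu_{w'} .
\]
These marks and their intensity depend only on the side of $\Gamma_i$ opposite to $a$. For different $i$, these sides are disjoint.

Let $\Pi_q$ be the set of valid marks of round $q$ aimed at windows containing $a$. Let $\mathcal S_q$ be the event that box $q-1$ of $a$ is live and $\Pi_q=\emptyset$. On this event the boxes $q,\dots,P$ of $a$ are dead, so the events $\mathcal S_1,\dots,\mathcal S_P$ are disjoint.

\begin{claim}\label{cl:stall}
$\sum_q\Pr(\mathcal S_q)=1-o(1)$.
\end{claim}

\begin{proofclaim}
Fix $a$. The total mass of $\lambda_i$ has mean at most $p$. By Jensen's inequality, no valid mark is aimed at $w_i$ with probability at least $e^{-p}$. These events are independent over the levels. Hence some $\Pi_q$ is empty with probability at least $1-(1-e^{-\mu})^P=1-o(1)$. If $a$ is clean, its cell is served in every round in which $\Pi_q\ne\emptyset$. So $\mathcal S_q$ then holds for the first $q$ with $\Pi_q=\emptyset$.
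\end{proofclaim}

A fork of level $i$ is \emph{regular} if $x_i\ge1/T$, it contains no valid mark of level $i$, and $|X_w-x_i|\le x_i/K$ for all its windows. For a fork level $i$ of round $q$, put
\[
Y_i=\lambda_i\big(\{z:\tau(z)\ge\tau_{q-1}\}\big)
\]
if $\mathcal S_q$ holds and $\Gamma_i$ is regular, and $Y_i=0$ otherwise. Let $Y=\sum_iY_i$. This measures the hiding places that were still unexamined when $z_{q-1}$ was first visited. At most one round contributes, so $Y\le2pm=2\mu$.

\begin{claim}\label{cl:late}
$\E Y\ge(1-o(1))\,\mu/8$.
\end{claim}

\begin{proofclaim}
A fork with top $u$ is \emph{busy} if the agent makes at least $(S-1)B^u$ moves on its legs. It contains $a$ with probability $MB^u/W$. By Claim~\ref{cl:budget}, summing over the fork levels,
\begin{equation}\label{eq:busy}
\sum_i\Pr(\Gamma_i\text{ busy})\le\frac{M\,\E Z}{(S-1)W}\le\frac{2KM}{S-1}=o(m).
\end{equation}

Fix a fork $\Gamma$ with top $u$, of level $i$ in round $q$, and suppose that $x_i\ge1/T$. Let $O$ be the event that no valid mark of round $q$ is aimed at a window containing $\Gamma$. It depends only on marks outside $\Gamma$. For $a$ in $\Gamma$, the event $\mathcal S_q$ implies $O$ and the eligibility of $a$ at level $i$. Hence
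\begin{equation}\label{eq:O}
\Pr(\mathcal S_q\mid a\in\Gamma)\le x_i\Pr(O).
\end{equation}

Let $O'$ be the event that $O$ holds and that $\Gamma$ is regular, is not busy, and contains no mark of level above $i$. Independently of $O$, the fork has no valid mark of level $i$ with probability at least $1-2np=1-2/K$. Each $X_w$ is an average over at least $B/(2n)$ independent gadgets, so \eqref{eq:cheb} applies to it. Together with Claim~\ref{cl:good}, this gives a negligible $\varepsilon$ such that
\begin{equation}\label{eq:Oprime}
\Pr(O')\ge(1-2/K)\Pr(O)-\varepsilon-\Pr(\Gamma\text{ busy}).
\end{equation}

Fix an outcome in $O'$. No rail joins a side of $\Gamma$ to anything outside that side. Going from one side to the other therefore takes at least $B^u$ moves on the legs, and the agent changes sides at most $S-2$ times. Let the \emph{phase} of a site be the number of changes made up to its first visit, or $\infty$ if it is never visited. There are at most $S$ phases. For sites $z,z'$ on opposite sides, if the phase of $z$ is at most that of $z'$, then $\tau(z)\le\tau(z')$.

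In this outcome, a stalk $a$ of $\Gamma$ satisfies $\mathcal S_q$ exactly when it is eligible at level $i$. So the average of $Y_i$ over $a\in\Gamma$ and $z_{q-1}$ is
\[
\frac1{2n}\sum_{w',w}\frac p{x_i}\,\kappa(w',w)\,(\nu_w\times\nu_{w'})\big(\{(z,z'):\tau(z)\le\tau(z')\}\big)\ \ge\ (1-1/K)^2\,\frac{px_i}8 .
\]
Here we applied Lemma~\ref{lem:order} to the phases of sites drawn from the laws $\nu_w/X_w$.

Combining this with \eqref{eq:O} and \eqref{eq:Oprime}, and averaging over $\Gamma$, we obtain
\[
\E Y_i\ge(1-1/K)^2\,\frac p8\Big((1-2/K)\Pr(\mathcal S_q)-\frac1T-\varepsilon-\Pr(\Gamma_i\text{ busy})\Big).
\]
The term $1/T$ makes this true also when $x_i<1/T$, since $\Pr(\mathcal S_q)\le x_i$. Now sum over the $m$ fork levels of every round, and use Claim~\ref{cl:stall}, \eqref{eq:busy} and $pm=\mu$.
\end{proofclaim}

Since $Y\le2\mu$, Claim~\ref{cl:late} gives $\Pr(Y\ge\mu/9)\ge1/144-o(1)$. Define
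\[
\mathcal E_q=\mathcal S_q\cap\{a\text{ good},\ Y\ge\mu/9,\ \tau_{q-1}<\infty,\ \tau_q=\dots=\tau_P=\infty\}.
\]
By Claims~\ref{cl:good} and~\ref{cl:budget},
\begin{equation}\label{eq:E}
\sum_q\Pr(\mathcal E_q)\ge1/150 .
\end{equation}

We now compare these outcomes with those in which a shortcut exists but is found late. Let $\rho_q$ be the first time the agent visits a site carrying a mark of $\Pi_q$. Define
\[
\mathcal A_q=\{a\text{ good},\ \tau_{q-1}<\rho_q<\min(\tau_q,\dots,\tau_P)\},\qquad
\mathcal M_q=\{a\text{ good, box $q$ live},\ \tau_q=\infty\}.
\]

\begin{claim}\label{cl:switch}
$\Pr(\mathcal A_q)+\Pr(\mathcal M_q)\ge(e^{\mu/9}-1)\Pr(\mathcal E_q)$.
\end{claim}

\begin{proofclaim}
Condition on $a$, the sites $z_0,\dots,z_P$, the boxes, the secret leaves, and all marks outside $\Pi_q$. Then $\Pi_q$ is a Poisson process whose intensity $\lambda$, the sum of the $\lambda_i$ over round $q$, is fixed. Let $G^\circ$ be the outcome with $\Pi_q=\emptyset$. We may assume that it satisfies $\mathcal E_q$, as otherwise $\mathcal E_q$ has conditional probability zero.

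Let $U$ be the set of sites counted by $Y$ in $G^\circ$. They lie opposite to $a$ in forks $\Gamma_i$ that are regular in $G^\circ$, and in $G^\circ$ they are not visited by time $\tau_{q-1}$. Since $\lambda(U)\ge\mu/9$,
\[
\Pr(\Pi_q\text{ is nonempty and lies in }U)=(e^{\lambda(U)}-1)\Pr(\Pi_q=\emptyset)\ge(e^{\mu/9}-1)\Pr(\Pi_q=\emptyset).
\]
It suffices to show that every outcome $G$ of the event on the left satisfies $\mathcal A_q$ or $\mathcal M_q$.

A mark of $\Pi_q$ of level $i$ lies in $\Gamma_i$ but outside $\Gamma_{i-1}$, so $a$ is still good in $G$. The marks of $\Pi_q$ can affect the validity of another mark, of level $i'$, only if it lies in $\Gamma_{i'-1}$. As $a$ is clean, there is no such mark. So all other marks keep their validity, and the rails of the other rounds are unchanged.

Next consider a rail of round $q$ in $G^\circ$. Its window $w$ belongs to a fork of some level $i'$, and does not contain $a$. The cells it serves could change only if $w$ contained a mark of $\Pi_q$ of level $i\le i'$. If $i<i'$, then $w$ would contain $\Gamma_i$, and hence $a$. If $i=i'$, then $\Gamma_i$ would have a valid mark of level $i$ in $G^\circ$, and would not be regular. So this rail is unchanged too.

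Thus $G$ is $G^\circ$ with some additional rails, which start at marks of $\Pi_q$ and are otherwise attached by veiled edges. The two executions coincide until time $\rho_q$. It follows that, in $G$, the site $z_{q-1}$ is visited before $\rho_q$, and none of $z_q,\dots,z_P$ is. If $\rho_q<\infty$, then $\mathcal A_q$ holds. Otherwise $\tau_q=\infty$. But box $q$ is live in $G$, because box $q-1$ is live, $a$ is clean and $\Pi_q\ne\emptyset$. So $\mathcal M_q$ holds.
\end{proofclaim}

By \eqref{eq:E} and Claims~\ref{cl:budget} and~\ref{cl:switch},
\[
\sum_q\Pr(\mathcal A_q)\ge\frac{K^{10/9}-1}{150}-\frac2K>4K .
\]
On $\mathcal A_q$, the agent is in a box of $a$ at time $\tau_{q-1}$, and in a box of another stalk at time $\rho_q$. No rail of the current stage starts in a box of $a$. So in between the agent climbs $a$, making at least $|a|/2$ moves on it. If $\mathcal A_q$ and $\mathcal A_{q'}$ hold with $q<q'$, then $\rho_q<\tau_{q'-1}$, so these climbs are disjoint in time. Since $a$ is drawn with probability $|a|/W$, we conclude that
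\[
\E Z\ge\frac W2\sum_q\Pr(\mathcal A_q)>2KW .
\]
This contradicts Claim~\ref{cl:budget}.
\end{proof}

\section{Treasure hunt in graphs of degree three}\label{sec:final}

It remains to remove the veils, to pass from the score to a single target, and to reduce the degrees.

Let $H$ consist of $B$ independent modules of stage $S$ and top $T$ with a common root. Let $V$ be the expected size of its core, so that $2B^T\le V\le B^{T+2}$. Applying (M3) to each module, conditioned on the others, shows that every strategy has expected score at least $KV$ on $H$. By averaging, this also holds for randomized strategies.

\begin{lemma}\label{lem:target}
Regard all edges of $H$ as ordinary edges. For every randomized algorithm there are an outcome of $H$ with $e(B^T)\le8V$ and a core node of it that, with probability more than $1/2$, is not visited in the first $KV/\ln^2K$ moves.
\end{lemma}

\begin{proof}
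Suppose not. Run the algorithm $\lceil\log S\rceil$ times independently, each time for $\lfloor KV/\ln^2K\rfloor$ moves, retracing these moves afterwards. This takes at most $N=o(KV)$ moves. On each outcome with $e(B^T)\le8V$, it misses each core node with probability at most $1/S$.

Run the same procedure, with the same random bits, in the veiled model, stopping if it is ever undefined. The two executions agree unless the agent visits a secret leaf whose veiled edge has not yet been traversed. In the veiled model, the choice of the secret leaf of a door has no influence on the execution before that traversal. So the probability of this accident in a given door is at most the expected number of its leaves visited, divided by $B^{2T}$. Over all doors of all stages, it is at most $N/B^{2T}$, which is negligible.

By \eqref{eq:cheb} and (M1), the probability that $e(B^T)>8V$ is negligible too. The core never has more than $TV$ nodes, so these two exceptional events add at most $V$ to the expected score. The expected score is thus at most $N+2V<KV$, a contradiction.
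\end{proof}

We can now prove the main result. For $\alpha=0$ we read $1/\alpha$ as $\infty$.

\begin{theorem}\label{thm:main}
There is a constant $\xi_0$ with the following property. Let $d$ be an integer and $\alpha\ge0$ a real such that $\xi=\min\{d,1/\alpha\}\ge\xi_0$. For every randomized treasure hunt algorithm, possibly depending on $d$ and $\alpha$, there is a finite graph of maximum degree three, with a treasure at distance exactly $d$ from the source, on which the cost exceeds
\[
e(\lfloor(1+\alpha)d\rfloor)\,(\log\log\xi)^{1/320}
\]
with probability more than $1/2$.
\end{theorem}

\begin{proof}
Take $K=\lfloor(\log\log\xi)^{1/315}\rfloor$. By \eqref{eq:T}, we have $B^{3T+2}\le\xi$. Put $d^+=\lfloor(1+\alpha)d\rfloor$ and $\Lambda=\lceil d^+/(2B^T)\rceil$.

From an outcome $G$ of $H$ we form a graph $G'$. Replace each node $v$ by a path $v_0,\dots,v_{\deg(v)-1}$. Replace an edge with port $i$ at $v$ and port $j$ at $v'$ by a path of length $2\Lambda$ from $v_i$ to $v'_j$. The source is $s_0$, where $s$ is the root of $G$. Label each new node by the nearer original node, the port and its position, and label a midpoint by its edge. Number the ports by a fixed rule. All degrees in $G'$ are at most three, and each $v_0$ has degree at most two.

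An agent in $G$ can simulate the given algorithm in $G'$ without a treasure. It waits at the node whose path the simulated agent last visited. When that agent, coming from this path, reaches the midpoint of an edge, the real agent crosses the edge and returns, learning all the labels needed. If the simulated agent goes on to the other end, the real agent follows it. Thus $N'$ simulated moves cost at most $2N'/\Lambda$ real moves. Apply Lemma~\ref{lem:target} to this simulation. We obtain $G$ with $e(B^T)\le8V$ and a core node $z$ such that, with probability more than $1/2$, the algorithm does not visit $z_0$ within $\Lambda KV/(2\ln^2K)$ moves in $G'$.

All degrees in $G$ are at most $B^{T+1}$. Indeed, a box has at most $K^2B^T$ modules, a window has at most $B^T$ gadgets of any one level, and at most $2nLS$ rails start at a node. By (M1), the distance of $z_0$ in $G'$ is therefore at most
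\[
2\Lambda(B^T-1)+B^{2T+1}\le d+\alpha d+2B^T-\frac d{B^T}+B^{2T+1}<d .
\]
Attach to $z_0$ a path ending at distance exactly $d$, and put the treasure at its end. The degrees remain at most three, and the execution is unchanged until $z_0$ is visited.

Since $d^+\le2\Lambda B^T$, the resulting graph satisfies
\[
e(d^+)\le(2\Lambda+2)\cdot8V+d\le33\Lambda V .
\]
With probability more than $1/2$, the cost thus exceeds $e(d^+)\,K/(66\ln^2K)$. For large $\xi$, this is at least $e(d^+)(\log\log\xi)^{1/320}$.
\end{proof}

The fuel-restricted and rope-restricted models, in the form used in \cite{BDLP} where the radius is not revealed, only constrain the moves of the agent. The theorem therefore holds in both.

\section{Conclusion}

The factor $\log d$ in the algorithm of \cite{BDLP} cannot be replaced by a constant, even with random bits, bounded degrees and exact knowledge of the distance. The optimal factor is at least a power of $\log\log d$. We have not determined its exact order, nor whether randomization or knowledge of $d$ changes that order.

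\end{document}
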